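\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\qed}{\hfill\ensuremath{\square}\medskip}
\newcommand{\pf}{\noindent{\sl Proof}.\ }
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ge}{\epsilon}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Zcal}{\mathcal{Z}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
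\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp estimates for resonant enhancement of electromagnetic fields
by closely located perfect conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The static field between perfect conductors at a small distance $\Ge$ is at most of order $\Ge^{-1}$, and its blow-up rate is decided by the shape of the gap. We show that for the Maxwell system this fails at arbitrarily low frequencies as soon as the conductors form a loop, and we determine what replaces it. For a finite cluster of smooth conductors in three dimensions, with strictly convex, degenerate or flat gaps, the number of low-frequency resonances equals the number of independent cycles of the contact graph, and their positions are given by an LC network. We prove two-sided estimates, uniform in $\Ge$ and in the frequency below a fixed threshold, for the field excited by plane waves and for the power radiated by a dipole emitter. The largest field is of exact order $(\Ge\sqrt\gamma)^{-1}$, where $\gamma$ is the smallest resonance width. For three balls this order is $|\log\Ge|/\Ge$, against the static $(\Ge|\log\Ge|)^{-1}$. For a ring with flat gaps it is $\Ge^{-2}$, although the static field is bounded. The blow-up exponent is finite for every cluster, but it can be arbitrarily large.
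\end{abstract}

\section{Introduction and statements of results}

This paper is concerned with the enhancement of time-harmonic electromagnetic fields by a cluster of closely located perfect conductors in three dimensions. Our starting point is the work of Kang and Yun \cite{KY1}, who, with optical antennas in mind, estimated the static field of an emitter placed between two balls; see \cite{KY2,KY3,Chen} for two dimensions. An antenna works at a nonzero frequency, and it is usually tuned to a resonance. So the question behind these papers is how large the enhancement can become when the frequency is allowed to vary. We answer it for all wave numbers below a constant which does not depend on the distance between the conductors.

Let $D\subset\Rbb^3$ be the union of the conductors, $\Gamma=\partial D$ and $\Omega=\Rbb^3\setminus\overline D$. The subscript $T$ denotes the tangential part of a vector field on $\Gamma$. An emitter at $p\in\Omega$ with unit direction $a\in\Rbb^3$ and wave number $k>0$ excites the solution to
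\beq\label{emitter}
\begin{cases}
\curl E=ikH,\quad \curl H=-ik(E+a\delta_p) &\mbox{in }\Omega,\\
E_T=0&\mbox{on }\Gamma,\\
(E,H)\mbox{ satisfies the Silver--M\"uller radiation condition.}
\end{cases}
\eeq
If $k=0$, the conductors are neutral and $E=-\nabla u$, this becomes the problem $\Delta u=a\cdot\nabla\delta_p$ of \cite{KY1}. The emission enhancement, or Purcell factor, $P(k,p,a)$ is the power radiated by the solution to \eqref{emitter} divided by the power radiated when there are no conductors. We also consider the smooth background field
\[
E^i(x)=q\,e^{ik\theta\cdot x},\qquad \theta,q\in S^2,\quad \theta\cdot q=0 .
\]
The corresponding total field $E=E_{\theta,q}$ solves
\beq\label{plane}
\begin{cases}
\curl E=ikH,\quad \curl H=-ikE &\mbox{in }\Omega,\\
E_T=0&\mbox{on }\Gamma,\\
E-E^i\mbox{ is radiating.}
\end{cases}
\eeq
The two quantities to be estimated are
\[
\Pcal(k)=\sup_{p,\,a}P(k,p,a),\qquad
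\Ecal(k)=\sup_{\theta,\,q}\|E_{\theta,q}\|_{L^\infty(\Omega)} .
\]

The static problem is well understood; see the surveys \cite{Kang,DY}. For strictly convex conductors at distance $\Ge$ the optimal blow-up rate is $(\Ge|\log\Ge|)^{-1}$ \cite{BLY1}, and the same bound holds when there are several conductors \cite{BLY2}. For flat gaps the field is bounded \cite{JLX}. The estimates in \cite{KY1} show that two balls amplify the far field of a static emitter by at most $(\Ge|\log\Ge|)^{-1}$. For waves, pairs of inclusions have been studied in the quasi-static regime, for transverse fields in \cite{DFL,HLL} and for the full Maxwell system in \cite{DLZ}. In the last paper the leading term of the low-frequency expansion for two balls is shown to blow up at the static rate. Close-to-touching acoustic resonators are treated in \cite{ADY}.

On the other hand, it is well known in physics that a split ring \cite{PHRS} or a ring of particles \cite{ASE} behaves like an LC circuit and concentrates energy in its gaps. Kohn and Shipman \cite{KS} postulated such a lumped model, and pointed out that it should be derived from Maxwell's equations. Periodic arrays of split rings have been homogenized rigorously in \cite{BS,LS}. Those results concern effective coefficients. As far as we know, neither the resonance widths nor the size of the field at resonance have been estimated rigorously for closely located conductors.

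We now describe the configuration. Let $B_r$ be the ball of radius $r$ centered at the origin. Let $\mathcal M$ be a compact smooth three-dimensional manifold with $N$ components, each with connected boundary. We assume that $\overline D=f_\Ge(\mathcal M)$, where $f_\Ge:\mathcal M\to B_1$ are embeddings which converge in $C^\infty$, as $\Ge\to0$, to an immersion $f_0:\mathcal M\to B_1$, and that $\Omega_0=\Rbb^3\setminus f_0(\mathcal M)$ is connected. The components of $\Gamma$ are denoted by $\Gamma_1,\dots,\Gamma_N$.

The conductors approach each other in $n$ gaps. This means that there are disjoint cylinders $Q_1,\dots,Q_n$, independent of $\Ge$, each of the form $\{|x'|<r_1,\ |x_3|<t_1\}$ in its own Cartesian coordinates $(x',x_3)$, such that
\beq\label{gap}
\begin{gathered}
\Omega\cap Q_l=\{h_l^-(x')<x_3<h_l^+(x')\},\qquad |h_l^\pm|\le t_1/2,\\
\delta_l:=h_l^+-h_l^-\simeq\Ge+h(|x'|),\qquad |\nabla h_l^\pm|^2\lesssim\delta_l .
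\end{gathered}
\eeq
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $\Ge$, $k$ and the incident field, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. The only self-intersections of $f_0$ are assumed to be the {\it contact sets}, where the two faces of a gap meet at $\Ge=0$. The profile $h$ is the same for all gaps and is of one of two types:
\begin{itemize}
\item {\it point contact}: $h(r)=r^m$ with $m\ge2$, where $m=2$ is the strictly convex case;
\item {\it flat contact}: $h$ is continuous, nondecreasing and vanishes exactly on $[0,\sigma]$, with $0<\sigma<r_1$.
\end{itemize}
Fix $r_0<r_1$ with $h(r_0)>0$, and let $G_l=\Omega\cap Q_l\cap\{|x'|<r_0\}$. The capacitance of the $l$-th gap is
\beq\label{cap}
\Ccal_l=\int_{|x'|<r_0}\frac{dx'}{\delta_l}\simeq\Ccal:=
\begin{cases}
|\log\Ge|&\mbox{if }m=2,\\
\Ge^{2/m-1}&\mbox{if }m>2,\\
\Ge^{-1}&\mbox{for flat contact.}
\end{cases}
\eeq

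The {\it contact graph} has the conductors as vertices. The $l$-th gap is an edge from the conductor $l^-$ carrying its lower face to the conductor $l^+$ carrying its upper face. We allow $l^-=l^+$, as in a split ring. Let
\[
\Zcal=\Big\{I\in\mathbb C^n:\ \sum_{l^+=i}I_l=\sum_{l^-=i}I_l\ \mbox{ for }i=1,\dots,N\Big\},\qquad b=\dim\Zcal .
\]
Thus $b$ is the number of independent cycles. For $I\in\Zcal$ let $X_I$ be the vector field which equals $I_l(\Ccal_l\delta_l)^{-1}e_3$ in $G_l$ and vanishes outside the gaps. It carries the current $I_l$ across the $l$-th gap. The inductance is the quadratic form
\beq\label{induct}
\mathbf L(I)=\min\Big\{\int_\Gamma\!\int_\Gamma\frac{j(x)\cdot\overline{j(y)}}{4\pi|x-y|}\,d\sigma\,d\sigma\ :\ \dv(j\,d\sigma+X_I)=0\Big\},
\eeq
where $j$ runs over tangential currents on $\Gamma$. Let $\Lambda_1\le\dots\le\Lambda_b$ be the eigenvalues of the form $\sum_l|I_l|^2/\Ccal_l$ relative to $\mathbf L$ on $\Zcal$. They are the squared eigenfrequencies of the LC network. The first theorem justifies this circuit model. Resonances are the scattering poles of \eqref{plane}; the definition is recalled in section \ref{sec:int}.

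\begin{thm}\label{thm1}
There are constants $\Ge_0,k_0>0$ and an integer $d\ge1$ such that the following hold for all $\Ge\le\Ge_0$.
\begin{itemize}
\item[\rm(i)] Counted with multiplicity, there are exactly $2b$ resonances with $0<|k|\le k_0$. They are $k_1,\dots,k_b$ and $-\overline{k_1},\dots,-\overline{k_b}$, where
\beq\label{res}
k_\alpha=\sqrt{\Lambda_\alpha}\,\big(1+O(\Ccal^{-1/2})\big),\qquad \Lambda_\alpha\simeq\Ccal^{-1}.
\eeq
\item[\rm(ii)] The widths $\gamma_\alpha=-\im k_\alpha$ satisfy
\beq\label{width}
\Ccal^{-d-1}\lesssim\gamma_\alpha\lesssim\Ccal^{-2}.
\eeq
\end{itemize}
\end{thm}

The upper bound in \eqref{width} reads $\gamma_\alpha\lesssim|k_\alpha|^4$, in agreement with Chu's limit for small antennas \cite{Chu}. Our main result is that these resonances determine the enhancement.

\begin{thm}\label{thm2}
For all $\Ge\le\Ge_0$ and $0<k\le k_0$,
\beq\label{main}
1+\Ge^2\Ecal(k)^2\ \simeq\ 1+\Ge^2\Pcal(k)\ \simeq\ 1+\sum_{\alpha=1}^b\frac{\gamma_\alpha}{|k-k_\alpha|^2}.
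\eeq
In particular, the following alternative holds.
\begin{itemize}
\item[\rm(i)] If the contact graph has no cycle, then $\Ecal(k)\lesssim\Ge^{-1}$ and $\Pcal(k)\lesssim\Ge^{-2}$.
\item[\rm(ii)] If it has a cycle and $\gamma=\min_\alpha\gamma_\alpha$, then
\beq\label{max}
\sup_{0<k\le k_0}\Ecal(k)\simeq\sup_{0<k\le k_0}\Pcal(k)^{1/2}\simeq\frac1{\Ge\sqrt\gamma},
\qquad
\frac{\Ccal}{\Ge}\lesssim\frac1{\Ge\sqrt\gamma}\lesssim\frac{\Ccal^{(d+1)/2}}{\Ge}.
\eeq
\end{itemize}
\end{thm}

No symmetry is assumed, and the resonances may be multiple or may overlap. The order \eqref{max} is attained at $k=\re k_\alpha$ for the narrowest resonance, by an emitter which lies in the narrowest part of a gap and points across it. It agrees with Purcell's formula \cite{Purcell} for a cavity of mode volume $\Ge^2\Ccal$. The estimate \eqref{main} is sharp wherever the field exceeds a large multiple of $\Ge^{-1}$, the upper limit for static fields. Below that level it gives only an upper bound.

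The last theorem computes the rate for rings and shows that there is no rate common to all clusters. We call a configuration a {\it planar ring} if $b=1$, $D$ is symmetric about a plane through the origin, the intersection of $\Omega_0$ with this plane has exactly two components, and the part of $\Omega_0$ on either side of the plane is connected and simply connected. Examples are three balls which almost touch each other, any closed necklace of balls with coplanar centers and no further contacts, and the usual split ring with rounded edges.

\begin{thm}\label{thm3}
\begin{itemize}
\item[\rm(i)] For a planar ring, $\gamma\simeq\Ccal^{-2}$, and hence
\beq\label{ring}
\sup_{0<k\le k_0}\Ecal(k)\simeq\frac{\Ccal}{\Ge},\qquad
\sup_{0<k\le k_0}\Pcal(k)\simeq\frac{\Ccal^2}{\Ge^2}.
\eeq
\item[\rm(ii)] Let $s\ge2$. Suppose that the cluster consists of $2s$ copies of a configuration with a cycle, which are obtained from each other by rotations through multiples of $\pi/s$ about a fixed axis and stay apart as $\Ge\to0$. Then $\gamma\lesssim\Ccal^{-s}$, and hence $\sup_{0<k\le k_0}\Ecal(k)\gtrsim\Ccal^{s/2}/\Ge$.
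\end{itemize}
\end{thm}

The static rate is $(\Ge\Ccal)^{-1}$. So in a ring the capacitance moves from the denominator to the numerator, and the gaps which are the least singular in statics become the most singular ones:
\begin{center}
\begin{tabular}{l|c|c|c}
gap & static rate & resonant wave number & rate \eqref{ring}\\ \hline
strictly convex & $(\Ge|\log\Ge|)^{-1}$ & $|\log\Ge|^{-1/2}$ & $|\log\Ge|/\Ge$\\
order $m>2$ & $\Ge^{-2/m}$ & $\Ge^{1/2-1/m}$ & $\Ge^{2/m-2}$\\
flat & $1$ & $\Ge^{1/2}$ & $\Ge^{-2}$
\end{tabular}
\end{center}
By (ii), for every $A>0$ there is a cluster of equal balls for which the rate exceeds $|\log\Ge|^A/\Ge$, and a cluster with $m=4$, or with flat gaps, for which it exceeds $\Ge^{-A}$. By \eqref{max}, the rate is polynomial for each fixed cluster.

Several ideas in the proofs are borrowed. The description of surface currents by an inductive and a capacitive energy is classical in circuit modelling \cite{Ruehli}. The reduction of a boundary integral equation to a matrix is standard in the study of subwavelength resonances \cite{AKL}. Lemma \ref{lem:BW} is a version of the relation between stored energy and time delay \cite{Smith} and of the Breit--Wigner formula \cite{PZ}. The suppression of radiation by symmetry is familiar from dark modes in optics. The main new ingredients are the forms of Kirchhoff's laws in Lemma \ref{lem:K} and the pointwise estimate in Lemma \ref{lem:point}, both uniform in $\Ge$.

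Throughout the paper $\Ge$ is sufficiently small, and
\[
\kappa:=\Ccal^{-1/2},\qquad\mbox{so that}\quad \sqrt\Ge\lesssim\kappa\to0 .
\]

\section{An integral equation for the surface current}\label{sec:int}

Let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$ and $S_kf=\Phi_k*f$. Let $\Jcal$ be the space of tangential fields $j\in H^{-1/2}(\Gamma)$ whose surface divergence is in $H^{-1/2}(\Gamma)$. We regard $j$ and $\dv j$ as distributions in $\Rbb^3$, and $\la\cdot,\cdot\ra$ is the bilinear pairing. Define
\[
(j,j')_L=\la S_0j,j'\ra,\qquad (j,j')_C=\la S_0\dv j,\dv j'\ra,
\]
and put $\|j\|_L^2=(j,\bar j)_L$, $\|j\|_C^2=(j,\bar j)_C$ and
\[
\|j\|_k^2=\|j\|_C^2+|k|^2\|j\|_L^2 .
\]
For fixed $\Ge$ and $k\ne0$ this is an equivalent norm on $\Jcal$. We have $\|j\|_L=\|\nabla S_0j\|_{L^2(\Rbb^3)}$ and $\|j\|_C=\|\nabla S_0\dv j\|_{L^2(\Rbb^3)}$. Since $\Gamma\subset B_1$, these quantities are comparable, with absolute constants, to the $H^{-1}(\Rbb^3)$ norms of $j$ and $\dv j$. In particular,
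\beq\label{dual}
|\la j,F\ra|\lesssim\|j\|_L\|F\|_{H^1},\qquad
|\la\dv j,\psi\ra|\le\|j\|_C\|\nabla\psi\|_{L^2(\Rbb^3)} .
\eeq
Here and below $\|F\|_{H^1}$ is the norm in $H^1(B_3)$.

A current $j$ radiates the field
\beq\label{Ej}
E_j=ikS_kj+\frac ik\nabla S_k\dv j .
\eeq
The field $E^i+E_j$ solves \eqref{plane} if and only if
\beq\label{EFIE}
T_k(j,j'):=\la S_k\dv j,\dv j'\ra-k^2\la S_kj,j'\ra=-ik\la E^i,j'\ra\quad\mbox{for all }j'\in\Jcal .
\eeq
This is the electric field integral equation. For it, and for the uniqueness of radiating solutions, we refer to \cite{Ned}. The form $T_k$ is symmetric and depends analytically on $k$. We call $k\ne0$ a resonance if \eqref{EFIE} has a nonzero solution with $E^i=0$, and count multiplicities in the sense of Gohberg and Sigal \cite[Chapter 1]{AKL}. For $\im k<0$ this happens exactly when the exterior problem has a nonzero outgoing solution, by the Stratton--Chu formula and because the interior eigenfrequencies are real. Since $T_{-\bar k}(\bar j,\bar j')=\overline{T_k(j,j')}$, resonances are symmetric under $k\mapsto-\bar k$.

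For a function $g$ of the plane wave we write
\[
\Av g=\frac1{4\pi}\int_{S^2}\sum_q g(\theta,q)\,d\theta,
\]
where $q$ runs over an orthonormal basis of $\theta^\perp$.

\begin{lem}\label{lem:T}
Let $R_k(j,j')=T_k(j,j')-(j,j')_C+k^2(j,j')_L$. For complex $k$ with $|k|\le1$,
\beq\label{Rk}
|R_k(j,j')|\lesssim|k|^2\|j\|_k\|j'\|_k,\qquad |\la E^i,j\ra|\lesssim\|j\|_k .
\eeq
For $k>0$,
\beq\label{ImT}
\im T_k(j,\bar j)=-\frac{k^3}{4\pi}\Av|\la E^i,j\ra|^2 .
\eeq
\end{lem}

\pf Write $\Phi_k=\Phi_0+ik/(4\pi)+k^2\Psi_k$. The derivatives of $\Psi_k$ up to order three are $O(|x|^{-2})$ on bounded sets, uniformly for $|k|\le1$. So convolution with $\Psi_k$ maps $H^{-1}$ distributions supported in $B_1$ boundedly into $H^2(B_3)$. Moreover $\la\dv j,1\ra=0$, and $|\la j,1\ra|=|\la\dv j,x\ra|\lesssim\|j\|_C$. It follows that
\beq\label{Sk}
\begin{split}
\|(S_k-S_0)\dv j\|_{H^2(B_3)}&\lesssim|k|^2\|j\|_C,\\
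\Big\|(S_k-S_0)j-\frac{ik}{4\pi}\la j,1\ra\Big\|_{H^2(B_3)}&\lesssim|k|^2\|j\|_L .
\end{split}
\eeq
This gives the first bound in \eqref{Rk}. The second one follows from $E^i=q+O(|k|)$. Finally, $\im\Phi_k(x)=k(4\pi)^{-2}\int_{S^2}e^{ik\theta\cdot x}d\theta$. With $\hat j=\la j,e^{ik\theta\cdot x}\ra$ we get
\[
\im T_k(j,\bar j)=\frac{k^3}{16\pi^2}\int_{S^2}\big(|\theta\cdot\hat j|^2-|\hat j|^2\big)\,d\theta,
\]
which is \eqref{ImT}. \qed

The emitter is related to plane waves by the classical reciprocity principle. We include the short proof.

\begin{lem}\label{lem:rec}
If $k>0$ and $T_k$ is invertible, then $P(k,p,a)=\frac32\Av|a\cdot E_{\theta,q}(p)|^2$.
\end{lem}

\pf The solution to \eqref{emitter} is $E^p+E_{j^p}$, where $E^p=(k^2+\nabla\dv)(\Phi_k(\cdot-p)a)$ and $j^p$ solves \eqref{EFIE} with $E^p$ in place of $E^i$. Let $j$ solve \eqref{EFIE}. By the symmetry of $T_k$,
\[
\la E^i,j^p\ra=\la E^p,j\ra=-ik\,a\cdot E_j(p).
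\]
The $q$-component of the far field of $E^p+E_{j^p}$ in the direction $-\theta$ is therefore
\[
\frac{k^2}{4\pi}\,a\cdot E^i(p)+\frac{ik}{4\pi}\la E^i,j^p\ra=\frac{k^2}{4\pi}\,a\cdot E_{\theta,q}(p).
\]
The radiated power is a constant multiple of the squared $L^2(S^2)$ norm of the far field, and $\Av|a\cdot E^i(p)|^2=2/3$. \qed

\section{Construction of the resonant currents}\label{sec:cur}

In this section we show that $\|j\|_C$ can be much smaller than $\|j\|_L$ only for divergence-free currents and for a family of currents of dimension $b$. Since $f_\Ge\to f_0$ smoothly, the trace inequality $H^1(B_3)\to L^4(\Gamma)$ and the Poincar\'e and Morrey inequalities on each $\Gamma_i$ hold uniformly in $\Ge$.

Let $\tau_l$ be the function in $Q_l$ which is $(x_3-h_l^-)/\delta_l$ between the faces, $1$ above them and $0$ below them. Fix $\eta_l\in C_c^\infty(Q_l)$ equal to $1$ near $\{|x'|\le r_0,\ |x_3|\le t_1/2\}$, and let $w_l=\eta_l\tau_l$. By \eqref{gap}, $|\nabla\tau_l|^2=\delta_l^{-2}(1+O(\delta_l))$ between the faces. Hence
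\beq\label{wl}
\|\nabla w_l\|_{L^2(\Rbb^3)}^2=\Ccal_l+O(1).
\eeq
The support of $\nabla\eta_l$ does not meet the contact set, so it meets the upper and the lower limit conductor in disjoint compact sets. Let $\chi_l$ be a fixed smooth function equal to $1$ near the first set and $0$ near the second, and put $A_l=\chi_l\nabla\eta_l$. Then $(A_l)_T=\nabla_\Gamma w_l$, and $\curl A_l$ has compact support in $\Omega_0$. We define the current of $j\in\Jcal$ through the $l$-th gap by
\[
I_l(j)=\la\dv j,w_l\ra=-\la j,A_l\ra,\qquad I(j)=(I_1(j),\dots,I_n(j)).
\]

For a function $\psi$ on $\Gamma$ let $[\psi]_l(x')=\psi(x',h_l^+)-\psi(x',h_l^-)$. Every $\psi\in H^1(\Gamma)$ has a compactly supported extension to $\Rbb^3$ with
\beq\label{ext}
\|\nabla\psi\|_{L^2(\Rbb^3)}^2\lesssim\|\psi\|_{H^1(\Gamma)}^2+\sum_l\int_{|x'|<r_0}\frac{|[\psi]_l|^2}{\delta_l}\,dx' .
\eeq
Indeed, $\eta_l\psi$ is extended by $\eta_l\big(\psi(x',h_l^-)+\tau_l[\psi]_l\big)$. The rest, $(1-\sum_l\eta_l)\psi$, is supported away from the contact sets, where $\Gamma$ has a tubular neighborhood of fixed width.

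The {\it core} of a gap is the disk $K=\{|x'|<r_*\}$, where $r_*=\Ge^{1/m}$ for point contact and $r_*=\sigma$ for flat contact. On $K$ we have $\delta_l\simeq\Ge$. Let $\Pi$ be the orthogonal projection of $\mathbb C^n$ onto $\Zcal$. The next lemma contains Kirchhoff's current and voltage laws.

\begin{lem}\label{lem:K}
\begin{itemize}
\item[\rm(i)] For all $j\in\Jcal$,
\beq\label{KCL}
\begin{gathered}
|I(j)|\lesssim\|j\|_L,\qquad |I(j)-\Pi I(j)|\lesssim\|j\|_C,\\
\sum_l|I_l(j)|^2/\Ccal_l\le(1+C\kappa^2)\|j\|_C^2 .
\end{gathered}
\eeq
\item[\rm(ii)] Let $F\in H^1(B_3)$ and $\varphi\in H^1(\Gamma)$ satisfy $F_T=\nabla_\Gamma\varphi$, and let $V_l$ be the mean of $[\varphi]_l$ over $K$. Then $|\Pi V|$ and the oscillation of $\varphi$ on each $\Gamma_i$ are $\lesssim\|F\|_{H^1}$, and
\beq\label{KVL}
\big|\la F,j\ra+V\cdot\Pi I(j)\big|\lesssim\|F\|_{H^1}\|j\|_C\quad\mbox{for all }j\in\Jcal .
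\eeq
\end{itemize}
\end{lem}

\pf (i) The first bound follows from \eqref{dual} with $F=A_l$. For the second one, let
\[
\psi=1_{\Gamma_i}-\sum_{l^+=i}w_l+\sum_{l^-=i}w_l\quad\mbox{on }\Gamma .
\]
This function is bounded in $H^1(\Gamma)$, and its jumps vanish for $|x'|<r_0$. Since $\la\dv j,1_{\Gamma_i}\ra=0$, \eqref{dual} and \eqref{ext} yield $|\sum_{l^+=i}I_l(j)-\sum_{l^-=i}I_l(j)|\lesssim\|j\|_C$ for every $i$. This is the second bound. For the third one, use \eqref{dual} with $\psi=\sum_l\overline{I_l(j)}w_l/\Ccal_l$, and \eqref{wl}.

(ii) We have $\|\nabla_\Gamma\varphi\|_{L^4(\Gamma)}\lesssim\|F\|_{H^1}$, so Morrey's inequality bounds the oscillation. Adding a constant to $\varphi$ on one $\Gamma_i$ changes $V$ by a vector orthogonal to $\Zcal$, which does not affect the claims. Thus we may assume that $|\varphi|+|V|\lesssim\|F\|_{H^1}$.

Fix $l$ and let $U=[\varphi]_l$. Let $F^\pm$ be the traces of $F=(F',F_3)$ on the two faces. Then $\nabla U=(F')^+-(F')^-+F_3^+\nabla h_l^+-F_3^-\nabla h_l^-$, so by \eqref{gap}
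\[
|\nabla U|\lesssim\int_{h_l^-}^{h_l^+}|\partial_3F|\,dx_3+\sqrt{\delta_l}\,(|F^+|+|F^-|).
\]
Consequently
\[
Y:=\int_{|x'|<r_0}\frac{|\nabla U|^2}{\delta_l}\,dx'\lesssim\|F\|_{H^1}^2 .
\]
In polar coordinates $(r,\vartheta)$, the Poincar\'e and trace inequalities on $K$ give
\[
r_*^{-2}\int_K|U-V_l|^2\,dx'+\int_0^{2\pi}|U(r_*,\vartheta)-V_l|^2\,d\vartheta\lesssim\int_K|\nabla U|^2\,dx'\lesssim\Ge Y .
\]
For $r_*<r<r_0$, Schwarz's inequality along rays gives
\[
\int_0^{2\pi}|U(r,\vartheta)-U(r_*,\vartheta)|^2\,d\vartheta\lesssim Y\int_{r_*}^r\frac{\Ge+h(t)}t\,dt\lesssim Y(\Ge+h(r)).
\]
The last inequality holds for point contact because $\Ge\le t^m$, and for flat contact because $h$ is monotone and $r_*=\sigma$. Hence
\[
\int_{|x'|<r_0}\frac{|U-V_l|^2}{\delta_l}\,dx'\lesssim\|F\|_{H^1}^2 .
\]
By \eqref{ext}, $\psi=\varphi-\sum_lV_lw_l$ has an extension with $\|\nabla\psi\|_{L^2}\lesssim\|F\|_{H^1}$. Now
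\[
\la F,j\ra=-\la\dv j,\varphi\ra=-V\cdot I(j)-\la\dv j,\psi\ra,
\]
and \eqref{KVL} follows from \eqref{dual} and (i). \qed

Let $\Jcal_0=\{j\in\Jcal:\dv j=0\}$, and let $\Jcal_1$ be its orthogonal complement with respect to $(\cdot,\cdot)_L$.

\begin{prop}\label{prop:spec}
There is a decomposition $\Jcal_1=\Rcal\oplus\Jcal_+$, orthogonal for both forms and invariant under complex conjugation and under the symmetries of $\Gamma$, with the following properties.
\begin{itemize}
\item[\rm(i)] $\Rcal$ has a real basis $j_1,\dots,j_b$, orthonormal for $(\cdot,\cdot)_L$ and orthogonal for $(\cdot,\cdot)_C$, such that
\[
\lambda_\alpha:=\|j_\alpha\|_C^2=\Lambda_\alpha(1+O(\kappa))\simeq\kappa^2 .
\]
\item[\rm(ii)] $|\Pi I(j)|\simeq\|j\|_L$ for $j\in\Rcal$, and $\|j\|_L\lesssim\|j\|_C$ for $j\in\Jcal_+$.
\end{itemize}
\end{prop}

\pf Let $j\in\Jcal_1$. The tangential part of $F=S_0\bar j$ annihilates $\Jcal_0$, so it is a surface gradient by the Hodge decomposition on $\Gamma$. Since $\la F,j\ra=\|j\|_L^2$ and $\|F\|_{H^1}\lesssim\|j\|_L$, Lemma \ref{lem:K} (ii) yields
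\beq\label{key}
\|j\|_L\lesssim|\Pi I(j)|+\|j\|_C,\qquad j\in\Jcal_1 .
\eeq
With \eqref{KCL} this gives $\|j\|_L\lesssim\kappa^{-1}\|j\|_C$. So $\Jcal_1$ is a Hilbert space with the norm $\|\cdot\|_C$, and $(j,j')_L=(Bj,j')_C$ defines a positive self-adjoint operator $B$ on it, with $\|B\|\lesssim\kappa^{-2}$.

Let $I\in\Zcal$. The measure $\dv X_I$ lives on $\Gamma$, has a bounded density, and has mean zero on each $\Gamma_i$. So there is a unique $j^I\in\Jcal_1$ with $\dv(j^I+X_I)=0$. It is the minimizer in \eqref{induct}, and
\[
I_l(j^I)=\int X_I\cdot\nabla w_l\,dx=I_l,\qquad
\|j^I\|_C^2\le\|X_I\|_{L^2}^2=\sum_l|I_l|^2/\Ccal_l .
\]
By \eqref{KCL} and \eqref{key}, $\mathbf L(I)=\|j^I\|_L^2\simeq|I|^2$, and thus $\Lambda_\alpha\simeq\kappa^2$.

We have found a subspace of dimension $b$ on which $B\gtrsim\kappa^{-2}$. By \eqref{key}, $B\lesssim1$ on the subspace $\{\Pi I(j)=0\}$, which has codimension $b$. By the min-max principle, the spectrum of $B$ consists of $b$ eigenvalues $1/\lambda_\alpha\simeq\kappa^{-2}$, with $\lambda_\alpha\le\Lambda_\alpha$, and a part bounded independently of $\Ge$. Let $\Rcal$ and $\Jcal_+$ be the corresponding spectral subspaces. Then (ii) follows from \eqref{KCL} and \eqref{key}.

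It remains to bound $\lambda_\alpha$ from below. By (ii), $j\mapsto I=\Pi I(j)$ is an isomorphism from $\Rcal$ onto $\Zcal$. Applying \eqref{key} to $j-j^I$ we get $\|j-j^I\|_L\lesssim\kappa|I|$, so that $\|j\|_L^2=(1+O(\kappa))\mathbf L(I)$. By \eqref{KCL}, $|I(j)-I|\lesssim\kappa|I|$ and $\|j\|_C^2\ge(1-C\kappa)\sum_l|I_l|^2/\Ccal_l$. The min-max principle gives $\lambda_\alpha\ge(1-C\kappa)\Lambda_\alpha$. \qed

Next we show that the currents in $\Rcal$ cannot hide from the outside. For each degree fix a basis of homogeneous harmonic polynomials $Y$, and let
\[
\mu_d(j)=\max_{1\le\deg Y\le d}|\la j,x\times\nabla Y\ra|
\]
be the size of the magnetic multipole moments up to order $d$. Suppose that along a sequence $\Ge\to0$ currents $j\in\Rcal$ with $\|j\|_L=1$ converge weakly in $H^{-1}(\Rbb^3)$ to $j_\infty$. We then call $H=\curl S_0j_\infty\in L^2(\Rbb^3)$ a {\it limit field}.

\begin{lem}\label{lem:limit}
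\begin{itemize}
\item[\rm(i)] A limit field $H$ is curl-free and not identically zero in $\Omega_0$, and $1_{\Omega_0}H$ is divergence-free in $\Rbb^3$.
\item[\rm(ii)] There is $d\ge1$, independent of $\Ge$, such that $\mu_d(j)\gtrsim\|j\|_L$ for all $j\in\Rcal$. One can take $d=1$ if, for every limit field, the spherical harmonic expansion of $x\cdot H$ in $|x|>1$ has a nonzero term of degree one.
\end{itemize}
\end{lem}

\pf (i) Since $\|j\|_C\lesssim\kappa\to0$, we have $\dv j_\infty=0$. So $\curl H=j_\infty$, which vanishes in $\Omega_0$. Further, $I_l(j)\to-\int H\cdot\curl A_l$, while $|I(j)|\gtrsim1$ and $\curl A_l$ is supported in $\Omega_0$. Hence $H\not\equiv0$ in $\Omega_0$. As $(S_0j)_T$ is a surface gradient, the normal component of $\curl S_0j$ vanishes on $\Gamma$. So $1_\Omega\curl S_0j$ is divergence-free in $\Rbb^3$, and so is its weak limit $1_{\Omega_0}H$.

(ii) For $|x|>1$ we have
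\[
x\cdot H(x)=-\big\la j_\infty,\ y\times\nabla_y\Phi_0(x-y)\big\ra .
\]
Expanding $\Phi_0(x-y)$ in harmonic polynomials of $y$, we see that the term of degree $s$ in $x\cdot H$ vanishes if the moments of $j_\infty$ of order $s$ do. If the claim failed for $d=1$, there would thus be a limit field without a term of degree one. If it failed for every $d$, a diagonal sequence would give a limit field with $x\cdot H=0$ for $|x|>1$. There $H=\nabla\phi$ with $\phi$ harmonic and independent of $|x|$, so $H=0$. Since $H$ is analytic in the connected set $\Omega_0$, this contradicts (i). \qed

\section{Decomposition of the solution}\label{sec:dec}

Let $\Ncal=\Jcal_0\oplus\Jcal_+$, so that $\Jcal=\Rcal\oplus\Ncal$. The form $(\cdot,\cdot)_C-k^2(\cdot,\cdot)_L$ is block diagonal on $\Ncal$. It equals $-k^2(\cdot,\cdot)_L$ on $\Jcal_0$, and for small $|k|$ it is coercive on $\Jcal_+$ by Proposition \ref{prop:spec}. In view of \eqref{Rk}, there is $k_0>0$, independent of $\Ge$, such that for $0<|k|\le2k_0$ the restriction of $T_k$ to $\Ncal$ has an inverse which is uniformly bounded with respect to $\|\cdot\|_k$. We will decrease $k_0$ when necessary.

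For $\xi\in\mathbb C^b$ put $j_\xi=\sum_\alpha\xi_\alpha j_\alpha$. Let $J_k\xi$ be the unique element of $j_\xi+\Ncal$ with $T_k(J_k\xi,\cdot)=0$ on $\Ncal$. Since $T_k(j_\xi,\cdot)=R_k(j_\xi,\cdot)$ on $\Ncal$,
\beq\label{Jk}
\|J_k\xi-j_\xi\|_k\lesssim|k|^2\|j_\xi\|_k,\qquad \|j_\xi\|_k\simeq(\kappa+|k|)|\xi| .
\eeq
Define the symmetric $b\times b$ matrix $\Tbb(k)$ by
\[
\xi'\cdot\Tbb(k)\xi=T_k(J_k\xi,J_k\xi')=T_k(J_k\xi,j_{\xi'}).
\]
By \eqref{Rk} and \eqref{Jk},
\beq\label{Tbb}
\Tbb(k)=\mbox{diag}(\lambda_\alpha-k^2)+\Abb(k),\qquad |\Abb(k)|\lesssim|k|^2(\kappa^2+|k|^2).
\eeq
The matrix $\Abb$ is analytic, and its singularity at $k=0$ is removable. Cauchy's estimate gives
\beq\label{Aprime}
|\Abb'(k)|\lesssim\kappa^3\quad\mbox{for }|k|\lesssim\kappa .
\eeq
The form $T_k$ is block diagonal with respect to $J_k\mathbb C^b\oplus\Ncal$. So the resonances in $0<|k|\le k_0$ are the zeros of $\det\Tbb$, with the same multiplicities.

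Define $f=f(k,\theta,q)\in\mathbb C^b$ by $f\cdot\xi=\la E^i,J_k\xi\ra$. It is analytic in $k$, and $|f|\lesssim\kappa+|k|$ by \eqref{Rk}. If $\Tbb(k)$ is invertible, the solution to \eqref{EFIE} is
\beq\label{decomp}
j=J_k\xi+\tilde j,\qquad \xi=-ik\,\Tbb(k)^{-1}f,\qquad \|\tilde j\|_k\lesssim|k|,
\eeq
where $\tilde j\in\Ncal$ solves \eqref{EFIE} for test currents in $\Ncal$. The first term is the resonant part of the current.

Resonance can only occur in the interval
\[
W=\big[\tfrac12\sqrt{\lambda_1},\,2\sqrt{\lambda_b}\,\big],
\]
on which $k\simeq\kappa$. (If $b=0$, then $W$ is empty and $j=\tilde j$.) Indeed, if $k\in(0,k_0]\setminus W$, then $|\Tbb(k)^{-1}|\lesssim(\kappa+k)^{-2}$ by \eqref{Tbb}. Therefore
\beq\label{off}
\|j\|_k\lesssim k\quad\mbox{for }k\in(0,k_0]\setminus W .
\eeq

For real $k$ let $\Gbb(k)=-\im\Tbb(k)$, a real symmetric matrix. Since $\overline{J_k\xi}-j_{\bar\xi}\in\Ncal$, we have $\bar\xi\cdot\Tbb\xi=T_k(J_k\xi,\overline{J_k\xi})$. So \eqref{ImT} yields
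\beq\label{G}
\bar\xi\cdot\Gbb\xi=\frac{k^3}{4\pi}\Av|f\cdot\xi|^2,\qquad \Gbb=\frac{k^3}{4\pi}\Av(ff^*),
\eeq
where the second formula follows from the first because $\Gbb$ is real.

\begin{lem}\label{lem:G}
Let $d$ be as in Lemma \ref{lem:limit}. For $k\in W$ and $\xi\in\mathbb C^b$,
\[
\kappa^{2d+3}|\xi|^2\lesssim\bar\xi\cdot\Gbb(k)\xi\lesssim\kappa^5|\xi|^2 .
\]
In particular, $\Tbb(k)$ is invertible and $|\Tbb(k)^{-1}|\lesssim\kappa^{-2d-3}$.
\end{lem}

\pf The upper bound follows from $|f|\lesssim\kappa$. Let $|\xi|=1$. By \eqref{Jk}, $\|J_k\xi-j_\xi\|_L\lesssim\kappa^2$. So Lemma \ref{lem:limit} provides a polynomial $Y$ of degree $s\le d$ with $|\la J_k\xi,x\times\nabla Y\ra|\gtrsim1$. The components of $x\times\nabla Y$ are homogeneous harmonic polynomials of degree $s$. Hence, by the Funk--Hecke formula,
\[
\int_{S^2}e^{ik\theta\cdot x}\,\theta\times\nabla Y(\theta)\,d\theta=c_sk^s\big(x\times\nabla Y(x)+O(k^2)\big)\quad\mbox{in }C^1(B_3),
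\]
with $c_s\ne0$. The left-hand side is a superposition of the plane waves $E^i$ with a bounded density. Pairing it with $J_k\xi$, we obtain $\kappa^d\lesssim\kappa^s\lesssim(\Av|f\cdot\xi|^2)^{1/2}$, which is the lower bound. Finally, $|\Tbb\xi|\ge|\im(\bar\xi\cdot\Tbb\xi)|=\bar\xi\cdot\Gbb\xi$. \qed

Thus $T_k$ is invertible for all $0<k\le k_0$, and \eqref{decomp} represents the solution to \eqref{plane}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Estimates for the resonances}

\noindent{\sl Proof of Theorem \ref{thm1}}. Let $0\le t\le1$ and $|k|\le k_0$. If $\mbox{diag}(\lambda_\alpha-k^2)+t\Abb(k)$ is singular, then by \eqref{Tbb}
\[
\min_\alpha|\lambda_\alpha-k^2|\lesssim|k|^2(\kappa^2+|k|^2).
\]
For small $k_0$ this forces $|k|\lesssim\kappa$, and then $k$ lies in one of the disks $|k\mp\sqrt{\lambda_\alpha}|\le C\kappa^3$. By the argument principle, the number of zeros of the determinant in each component of the union of these disks is independent of $t$. So $\det\Tbb$ has exactly $2b$ zeros, and those in the right half-plane can be labelled so that $k_\alpha=\sqrt{\lambda_\alpha}+O(\kappa^3)$. Part (i) now follows from Proposition \ref{prop:spec}.

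Write $k_\alpha=\omega-i\gamma_\alpha$. Then $\omega\in W$ and $|\gamma_\alpha|\lesssim\kappa^3$. By \eqref{Tbb} and \eqref{Aprime},
\[
\Tbb(k_\alpha)=\Tbb(\omega)+2i\omega\gamma_\alpha+O(\kappa^3|\gamma_\alpha|).
\]
Let $\xi$ be a unit vector with $\Tbb(k_\alpha)\xi=0$. Taking the imaginary part of $\bar\xi\cdot\Tbb(k_\alpha)\xi=0$, we find
\beq\label{gam}
2\omega\gamma_\alpha\,(1+O(\kappa^2))=\bar\xi\cdot\Gbb(\omega)\xi .
\eeq
Lemma \ref{lem:G} gives $\kappa^{2d+2}\lesssim\gamma_\alpha\lesssim\kappa^4$, which is (ii). \qed

\subsection{Estimates for the amplitude}

From now on $\xi=\xi(k,\theta,q)$ is the amplitude in \eqref{decomp}, and
\[
\Sigma(k)=\sum_{\alpha=1}^b\frac{\gamma_\alpha}{|k-k_\alpha|^2}.
\]

\begin{lem}\label{lem:BW}
For $k\in W$,
\beq\label{BW}
k^2\Av|\xi|^2=2\pi(1+O(\kappa^2))\,\Sigma(k)+O(1),
\eeq
and
\beq\label{supxi}
\sup_{\theta,q}|\xi|^2\lesssim1+\Av|\xi|^2 .
\eeq
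\end{lem}

\pf Put $u=(k^3/4\pi)^{1/2}f$, so that $\Gbb=\Av(uu^*)$, and let $t=\im\tr\Tbb^{-1}$. Since $\Tbb$ is symmetric,
\[
\im\Tbb^{-1}=\Tbb^{-1}\Gbb(\Tbb^{-1})^*=(\Tbb^{-1})^*\Gbb\Tbb^{-1}\ge0 .
\]
Therefore
\beq\label{t}
t=\Av|\Tbb^{-1}u|^2=\Av|(\Tbb^{-1})^*u|^2,\qquad k^2\Av|\xi|^2=4\pi kt .
\eeq

We compute the imaginary part of $(\det\Tbb)'/\det\Tbb=\tr(\Tbb^{-1}\Tbb')$ in two ways. First, $\Tbb'=-2k+\Abb'$ and $\im\Abb'=-\Gbb'$, so
\[
\im\tr(\Tbb^{-1}\Tbb')=-2kt+\tr(\im\Tbb^{-1}\re\Abb')-\re\tr(\Tbb^{-1}\Gbb').
\]
The second term on the right is $O(\kappa^3t)$ by \eqref{Aprime}, because $\im\Tbb^{-1}\ge0$. For the third term, note that $\Gbb'=\Av(u'u^*+u(u')^*)$, and that $|u'|\lesssim\kappa^{3/2}$ by Cauchy's estimate for $f$. By \eqref{t} and Schwarz's inequality, this term is $O(\kappa^{3/2}t^{1/2})=O(\kappa^3t+1)$. Thus
\beq\label{way1}
\im\tr(\Tbb^{-1}\Tbb')=-2kt\,(1+O(\kappa^2))+O(1).
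\eeq

Secondly, by Theorem \ref{thm1},
\[
\det\Tbb(k)=g(k)\prod_\alpha(k-k_\alpha)(k+\overline{k_\alpha}),
\]
where $g$ is analytic and has no zeros in $|k|\le k_0$. By \eqref{Tbb}, $|g|\simeq1$ on the circle $|k|=k_0$. The maximum principle for $g$ and $1/g$ shows that $|g|\simeq1$ in the disk, so $|g'/g|\lesssim1$ on $W$. Also, $|\im(k+\overline{k_\alpha})^{-1}|\lesssim\gamma_\alpha/\kappa^2\lesssim1$ on $W$. Hence
\beq\label{way2}
\im\tr(\Tbb^{-1}\Tbb')=-\Sigma(k)+O(1).
\eeq
Combining \eqref{t}, \eqref{way1} and \eqref{way2}, we obtain \eqref{BW}.

To prove \eqref{supxi}, write $\xi=\Xi(\theta)q$, where $\Xi(\theta)$ is the $b\times3$ matrix obtained by replacing $q$ with $\mbox{Id}-\theta\theta^T$ in the definition of $\xi$. Then $\Av|\xi|^2$ is the mean of $|\Xi|^2$ over $S^2$. Replace $e^{ik\theta\cdot x}$ by its Taylor polynomial of degree $2d+1$. Since $\|J_k\xi'\|_L\lesssim|\xi'|$ for all $\xi'$, this changes $\Xi$ by $O(\kappa\,|\Tbb^{-1}|\,\kappa^{2d+2})$, which is $O(1)$ by Lemma \ref{lem:G}. The result is a polynomial in $\theta$ of degree at most $2d+3$, and on such polynomials the $L^\infty(S^2)$ and $L^2(S^2)$ norms are equivalent. \qed

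\subsection{Estimates for the field}

Let $0<k\le k_0$ and let $j$ solve \eqref{EFIE}. We write the total field as
\beq\label{Fphi}
E=F-\nabla\varphi,\qquad \varphi=\frac1{ik}S_0\dv j,\qquad F=E^i+ikS_0j+F_1,
\eeq
where $F_1=ik(S_k-S_0)j+\frac ik\nabla(S_k-S_0)\dv j$. The function $\varphi$ is harmonic off $\Gamma$, and the boundary condition says that $F_T=\nabla_\Gamma\varphi$. By \eqref{Sk},
\beq\label{Fbound}
\|F_1\|_{H^1}\lesssim k\|j\|_k,\qquad \|F\|_{H^1}\lesssim1+\|j\|_k,\qquad \|\nabla\varphi\|_{L^2(\Rbb^3)}\le\|j\|_k/k .
\eeq

\begin{lem}\label{lem:point}
It holds that
\[
\|E\|_{L^\infty(\Omega)}\lesssim\frac1\Ge\Big(1+\|j\|_k+\frac\kappa k\|j\|_k\Big).
\]
\end{lem}

\pf For $|x|\ge2$, \eqref{Ej} gives $|E(x)|\lesssim1+\|j\|_k/k$, which suffices because $\kappa\gtrsim\Ge$. Put
\[
\beta=\|F\|_{H^1}+\kappa\|\nabla\varphi\|_{L^2}.
\]
By \eqref{Fbound} it is enough to show that $|E(x)|\lesssim\beta/\Ge$ for $x\in\Omega\cap B_2$. We will use that $\|\nabla\varphi\|_{L^2}\lesssim\beta/\sqrt\Ge$.

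The field $E$ satisfies $\Delta E+k^2E=0$ in $\Omega$, with the elliptic boundary conditions $E_T=0$ and $\dv E=0$ on $\Gamma$ (see \cite[Chapter 5]{Taylor}). Let $\rho\le1/2$ be such that the ball $B_{2\rho}(x)$ meets at most one sheet of $\Gamma$. Local elliptic regularity and scaling give
\beq\label{local}
|E(x)|\lesssim\rho^{-3/2}\|E\|_{L^2(\Omega\cap B_\rho(x))}.
\eeq
If $x$ stays away from the contact sets, we can take $\rho\simeq1$ and obtain $|E(x)|\lesssim\beta/\sqrt\Ge$. So suppose that $x\in G_l$ and that $\delta:=\delta_l(x')$ is small. We take $\rho=c\delta$ with a small constant $c$.

By Lemma \ref{lem:K} (ii) there are constants $c_\pm$ such that $|\varphi-c_\pm|\lesssim\|F\|_{H^1}$ on the upper and the lower face, respectively. Integration along vertical segments gives $\int_{|x'|<r_0}|[\varphi]_l|^2/\delta_l\,dx'\le\|\nabla\varphi\|_{L^2}^2$. Hence
\[
\Ccal_l|c_+-c_-|^2\lesssim\|\nabla\varphi\|_{L^2}^2+\Ccal_l\|F\|_{H^1}^2,
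\]
and so $|\varphi-c_-|\le C_1\beta$ on both faces, for some constant $C_1$.

Let $v=(|\varphi-c_-|-C_1\beta)_+$ in $G_l$, and extend $v$ by zero into the conductors. Then $v$ is subharmonic in $Q_l\cap\{|x'|<r_0\}$. Let $y\in\Omega\cap B_{2\rho}(x)$. By \eqref{gap}, the gap has width $\lesssim\delta$ in the ball $B_{\sqrt\delta}(y)$, so its part in this ball has volume $\lesssim\delta^2$. The mean value inequality, Schwarz's inequality and the Poincar\'e inequality in the vertical direction yield
\[
v(y)\lesssim\delta^{-3/2}\int_{B_{\sqrt\delta}(y)}v\lesssim\delta^{-3/2}\cdot\delta\cdot\delta\,\|\nabla\varphi\|_{L^2}=\sqrt\delta\,\|\nabla\varphi\|_{L^2}.
\]
Thus $|\varphi-c_-|\lesssim\beta+\sqrt\delta\|\nabla\varphi\|_{L^2}$ in $\Omega\cap B_{2\rho}(x)$. Caccioppoli's inequality up to the boundary now gives
\begin{align*}
\|\nabla\varphi\|_{L^2(\Omega\cap B_\rho(x))}
&\lesssim\rho^{1/2}\Big(\sup_{\Omega\cap B_{2\rho}(x)}|\varphi-c_-|+\|\nabla_\Gamma\varphi\|_{L^2(\Gamma)}\Big)\\
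&\lesssim\rho^{1/2}\big(\beta+\sqrt\delta\,\|\nabla\varphi\|_{L^2}\big).
\end{align*}
Also $\|F\|_{L^2(B_\rho(x))}\lesssim\rho\|F\|_{L^6(B_3)}\lesssim\rho\beta$. By \eqref{local} and $\delta\gtrsim\Ge$,
\[
|E(x)|\lesssim\frac\beta\delta+\frac{\|\nabla\varphi\|_{L^2}}{\sqrt\delta}\lesssim\frac\beta\Ge .
\]
\qed

For the lower bound we consider the mean voltage across the core of the $l$-th gap,
\[
U_l=\frac1{|K|}\int_{G_l\cap\{x'\in K\}}E\cdot e_3\,dx .
\]

\begin{lem}\label{lem:low}
For $k\in W$ we have $\kappa|\xi|\lesssim1+\max_l|U_l|$.
\end{lem}

\pf By \eqref{Jk} and \eqref{decomp}, $\|j\|_k\lesssim\kappa(1+|\xi|)$. We apply \eqref{KVL} to $F$ and $\varphi$ from \eqref{Fphi} and to the current $j_{\bar\xi}$. Since $j-j_\xi\in\Ncal$, we have $(j,j_{\bar\xi})_L=|\xi|^2$. Hence, by \eqref{Rk} and \eqref{Fbound},
\[
\la F,j_{\bar\xi}\ra=ik|\xi|^2+O(\kappa|\xi|+\kappa^2|\xi|^2).
\]
The right-hand side of \eqref{KVL} is also $O(\kappa|\xi|+\kappa^2|\xi|^2)$, and $|\Pi I(j_{\bar\xi})|\lesssim|\xi|$. Therefore $\kappa|\xi|\lesssim|V|+\kappa$.

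The set $G_l\cap\{x'\in K\}$ has volume $\simeq\Ge|K|$, and $|K|\gtrsim\Ge$. So H\"older's inequality gives
\[
|U_l+V_l|\lesssim|K|^{-1}(\Ge|K|)^{5/6}\|F\|_{L^6(B_3)}\lesssim\Ge^{2/3}(1+\kappa|\xi|).
\]
The lemma follows when $\Ge$ is small. \qed

\noindent{\sl Proof of Theorem \ref{thm2}}. By Lemma \ref{lem:rec}, $\Pcal(k)\le3\Ecal(k)^2$.

If $k\notin W$, then $\Ecal(k)\lesssim\Ge^{-1}$ by \eqref{off} and Lemma \ref{lem:point}. Moreover $|k-k_\alpha|\gtrsim\kappa$, so that $\Sigma(k)\lesssim\kappa^2$. Thus all three quantities in \eqref{main} are $\simeq1$.

Let $k\in W$. Since $\|j\|_k\lesssim\kappa(1+|\xi|)$, Lemmas \ref{lem:point} and \ref{lem:BW} give
\[
\Ge^2\Ecal(k)^2\lesssim1+\kappa^2\sup_{\theta,q}|\xi|^2\lesssim1+\kappa^2\Av|\xi|^2\lesssim1+\Sigma(k).
\]
Conversely, $|U_l|^2$ is bounded by $C\Ge^2$ times the mean of $|E\cdot e_3|^2$ over $G_l\cap\{x'\in K\}$. So Lemmas \ref{lem:BW}, \ref{lem:low} and \ref{lem:rec} give
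\[
\Sigma(k)\lesssim1+\kappa^2\Av|\xi|^2\lesssim1+\sum_l\Av|U_l|^2\lesssim1+\Ge^2\max_l\sup_{p\in G_l,\ p'\in K}P(k,p,e_3).
\]
This proves \eqref{main}, and (i) is its special case $b=0$. If $b\ge1$, then $\Sigma(k)\le b/\gamma$ for all $k$, and $\Sigma(\re k_\alpha)\ge1/\gamma_\alpha$. Since $\gamma\to0$, \eqref{max} follows from \eqref{main} and \eqref{width}. \qed

\section{Proof of Theorem \ref{thm3}}

We begin with a property of limit fields.

\begin{lem}\label{lem:test}
Let $H$ be a limit field. If $\zeta\in H^1_{loc}(\Omega_0)$ is bounded and $\nabla\zeta\in L^2(\Omega_0)$, then $\int_{\Omega_0}H\cdot\nabla\zeta\,dx=0$.
\end{lem}

\pf Let $\chi_t$ be a cut-off function which vanishes within distance $t$ of the contact sets, equals $1$ beyond distance $2t$, and satisfies $|\nabla\chi_t|\lesssim1/t$. At $\Ge=0$ the width of a gap is bounded by a multiple of the squared distance to the contact set. So the part of $\Omega_0$ where $\chi_t\ne1$ has volume $O(t^3)$, and $\nabla(\chi_t\zeta)\to\nabla\zeta$ in $L^2(\Omega_0)$ as $t\to0$. Since $\partial\Omega_0$ is smooth away from the contact sets, $\chi_t\zeta$ extends to a function on $\Rbb^3$ with square integrable gradient. This gradient is orthogonal to the divergence-free field $1_{\Omega_0}H\in L^2(\Rbb^3)$. \qed

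\noindent{\sl Proof of Theorem \ref{thm3}}. (i) By \eqref{width} and \eqref{max} it suffices to show that one can take $d=1$. We verify the condition in Lemma \ref{lem:limit} (ii).

Choose coordinates so that the plane of symmetry is $\{z=0\}$. The space $\Rcal$ is spanned by the real current $j_1$, which is either even or odd under the reflection. So, up to a constant factor, a limit field $H$ is real and either even or odd. In the simply connected set $\Omega_0^+=\Omega_0\cap\{z>0\}$ we have $H=\nabla\phi$ for a harmonic function $\phi$.

In the even case, the even extension of $\phi$ satisfies $H=\nabla\phi$ in all of $\Omega_0$. Lemma \ref{lem:test} with $\zeta=\arctan\phi$ gives $H=0$ in $\Omega_0$, which contradicts Lemma \ref{lem:limit} (i).

So $H$ is odd, and it is normal to the plane. Then $\phi$ is constant on each of the two components of $\Omega_0\cap\{z=0\}$. After adding a constant and changing the sign if necessary, we may assume that $\phi=0$ on the unbounded component and $\phi\ge0$ on the bounded one. Apply Lemma \ref{lem:test} with $\zeta=\arctan\min(\phi,0)$ in $\Omega_0^+$ and $\zeta=0$ elsewhere. We obtain $\phi\ge0$ in $\Omega_0^+$, and then $\phi>0$ there by the strong maximum principle. In $|x|>1$ the odd extension of $\phi$ is harmonic with square integrable gradient, and
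\[
\int_{|x|=2}z\,\phi\,d\sigma>0 .
\]
Thus the expansion of $\phi$, and hence that of $x\cdot H=x\cdot\nabla\phi$, has a nonzero term of degree one.

(ii) Choose the cut-off functions $\eta_l$ compatibly with the rotation $O$ through $\pi/s$. Then the isomorphism $j\mapsto\Pi I(j)$ from $\Rcal$ onto $\Zcal$ commutes with the action of $O$. The alternating sum of the $2s$ rotated copies of a cycle is a nonzero element of $\Zcal$ on which $O$ acts as $-1$. So the eigenspace $\Rcal_-=\{j\in\Rcal:Oj=-j\}$ is not trivial. We identify it with a subspace of $\mathbb C^b$.

The map $J_k$ and the matrices $\mbox{diag}(\lambda_\alpha)$ and $\Abb(k)$ commute with $O$. The argument in the proof of Theorem \ref{thm1}, applied to their restrictions to $\Rcal_-$, gives a resonance $k_\alpha=\omega-i\gamma_\alpha$ and a unit vector $\xi\in\Rcal_-$ with $\Tbb(k_\alpha)\xi=0$. The current $J_\omega\xi$ satisfies $OJ_\omega\xi=-J_\omega\xi$.

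On polynomial vector fields of degree at most $s-2$, the eigenvalues of $O$ are $e^{i\pi\nu/s}$ with integers $|\nu|\le s-1$. None of them is $-1$, so $J_\omega\xi$ annihilates all such fields. By Taylor's formula,
\[
|f\cdot\xi|=|\la E^i,J_\omega\xi\ra|\lesssim\kappa^{s-1}\quad\mbox{at }k=\omega .
\]
Now \eqref{G} and \eqref{gam} yield $\gamma\le\gamma_\alpha\lesssim\kappa^{2s}=\Ccal^{-s}$, and the estimate for $\Ecal$ follows from \eqref{max}. \qed

\end{document}
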